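\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ga}{\alpha}
\newcommand{\gth}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmr}[thm]{Remark}

\begin{document}
\title[Genus 4 curves from theta hyperplanes: a short proof]
{A short proof of the reconstruction of genus 4 curves from their theta hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lehavi showed how the theta hyperplanes of a generic curve of genus $4$
determine the quadric containing the curve, and the nodes of the Cayley
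cubics containing it. We give short proofs of both theorems. The main step,
which identifies the span of the quadrics of a Steiner system, is deduced
from the addition formula for theta functions and the geometry of six points
in space. It uses no degeneration, and holds for every non-hyperelliptic
curve of genus $4$.
\end{abstract}
\maketitle

\section{Introduction}

Aronhold and Coble knew how to write down a plane quartic from suitably
labelled bitangents (see \cite{A} and \cite[chapter IV]{Co}). In higher genus
the bitangents are replaced by theta hyperplanes, and Caporaso and Sernesi
\cite{CS} proved that these determine a generic curve.

Lehavi \cite{L1} made this effective in genus $4$, by an argument based on
bi-elliptic curves and their degenerations. His method was corrected and
extended in \cite{CKRS}, and carried over to genera $5$, $6$ and $7$ in
\cite{L2} and \cite{CL}. These later papers also specialize to particular
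curves, and their proofs are computer aided. Closed formulas for a genus $4$
curve from a different input, its theta constants, are given in \cite{HPS}.
Here we give a simpler proof of the two theorems of \cite{L1}.

In what follows $C$ is a non-hyperelliptic complex curve of genus $4$,
canonically embedded in $\BP^3=|K_C|^*$, and $\ga$ is a nonzero point of
$JC[2]$. By Clifford's theorem an odd theta characteristic $\gth$ contains a
single effective divisor $D_\gth$. The plane which cuts out $2D_\gth$ is the
\emph{theta hyperplane} of $\gth$; let $l_\gth\in H^0(K_C)$ be its equation.
The \emph{Steiner system} $\Sigma_{C,\ga}$ consists of the $56$ theta
characteristics $\gth$ for which $\gth$ and $\gth+\ga$ are both odd.

Put $V_C=S^2H^0(K_C)$, and consider the multiplication maps
\[
 p:V_C\to H^0(2K_C),\qquad i_\ga:S^2H^0(K_C+\ga)\to H^0(2K_C).
\]
By Noether's theorem $p$ is onto. Its kernel is spanned by the equation $q_C$
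of the quadric $Q_C$ containing $C$. We set
$V_{C,\ga}=p^{-1}(\operatorname{im}i_\ga)$. Since $h^0(K_C+\ga)=3$, this space
has dimension at most $7$. The first theorem recovers $Q_C$.

\begin{thm}[{\cite[Theorem 1]{L1} for generic $C$}]\label{thm:Q}
\leavevmode
\begin{enumerate}
\item\label{it:span} For every $C$ and $\ga$ as above, the products
$l_\gth l_{\gth+\ga}$ with $\gth\in\Sigma_{C,\ga}$ span $V_{C,\ga}$.
\item\label{it:cap} If $C$ is generic, then
$\bigcap_{\ga\in JC[2]\sm\{0\}}V_{C,\ga}=\langle q_C\rangle$.
\end{enumerate}
\end{thm}

Part \ref{it:span} takes up most of \cite{L1}. It is proved there by
describing bi-elliptic curves, listing their invariant theta hyperplanes, and
computing a rank after degenerating the elliptic quotient to a nodal cubic. We
work on $C$ itself. Split a divisor of $|K_C+\ga|$ into two triples of points.
The addition formula shows that the product of the two planes so obtained lies
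in the span of the $l_\gth l_{\gth+\ga}$. For a general divisor these products
span all the quadrics through the six points, and the claim follows.

Both ingredients have precedents. Our Lemma \ref{lma:theta} is a
coordinate-free variant of identities of Grushevsky and Salvati Manni
\cite[Lemmas 5 and 6]{GS}, who also apply them at points lying on two
translates of the theta divisor. That pairs of hyperplanes span the quadrics
through $2n$ general points of $\BP^n$ is known; see \cite[\S7]{DK}. We prove
what we need of both. For part \ref{it:cap} we keep Lehavi's idea of
specializing to a curve with many bi-elliptic involutions. We use Bring's
curve, on which an invariance argument replaces the explicit intersection of
subspaces.

The second theorem concerns the cubic surfaces provided by the following
classical result, which is not used in the proof of Theorem \ref{thm:Q}.

\begin{Thm}[Wirtinger; see \cite{W}, {\cite[chapter V]{Co}}, \cite{Ca}]
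Let $C$ be generic. Then $|K_C+\ga|$ maps $C$ birationally onto a plane sextic
with six nodes, the pairwise intersections of four lines $L_1,\dots,L_4$ in
general position. The cubics through the nodes cut out the canonical system on
$C$. They map the plane onto a cubic surface $W_{C,\ga}\supset C$ with four
nodes, which are the images of the four lines.
\end{Thm}

The nodes of $W_{C,\ga}$ are the vertices of a tetrahedron $T_\ga$. Let
$h_1,\dots,h_4\in H^0(K_C)$ be equations of its faces. Put
$U=(V_C/V_{C,\ga})^*\subset V_C^*$, and view $V_C^*$ as the space of quadratic
forms on $H^0(K_C)$. For $v\in U$ and $a\in H^0(K_C)$, let
$v\cdot a\in H^0(K_C)^*$ be the functional $x\mapsto v(ax)$. Given an
alternating form $\omega$ on $H^0(K_C)^*$, let $U\wedge_\omega U\subset V_C^*$
be the span of the quadratic forms
\[
 a\mapsto\omega(v\cdot a,\,w\cdot a),\qquad v,w\in U.
\]

\begin{thm}[{cf.\ \cite[Theorem 2]{L1}}]\label{thm:W}
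Let $C$ be generic and let $\omega$ be general. Then the subspace
\[
 \BP\big((V_C^*/(U\wedge_\omega U))^*\big)\subset\BP V_C
\]
has dimension six. It meets the second Veronese image of $|K_C|$ exactly at
the four points $[h_i^2]$, each with multiplicity $2$.
\end{thm}

The form $\omega$ does not appear in \cite{L1}, but some contraction is needed
to regard $U\wedge U$ as a subspace of $V_C^*$. A general $\omega$ gives the
dimension and the multiplicities asserted there. Remark \ref{rmr:all} treats
the other natural reading, in which all $\omega$ are used at once.

The reconstruction in \cite{L1} ends by taking $W_{C,\ga}$ to be the only
cubic with nodes at the vertices of $T_\ga$. In fact every cubic
$\sum_ic_ih_1h_2h_3h_4/h_i$ is singular there. This step was repaired in
\cite{CKRS} by letting $\ga$ vary. We also let $\ga$ vary, and finish with a
count.

\begin{cor}\label{cor:C}
Let $C$ be generic, and let $Z$ be the set of points in which $Q_C$ meets the
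edges of the $255$ tetrahedra $T_\ga$. Then $C$ is the intersection of the
cubic surfaces containing $Z$.
\end{cor}

Thus the theta hyperplanes, grouped into Steiner systems, give $Q_C$ and the
spaces $V_{C,\ga}$ by Theorem \ref{thm:Q}, the tetrahedra by Theorem
\ref{thm:W}, and the curve by Corollary \ref{cor:C}.

\section{Proof of theorem \ref{thm:Q}}

Let $S_\ga\subset V_C$ be the span of the products $l_\gth l_{\gth+\ga}$ with
$\gth\in\Sigma_{C,\ga}$. We first recall some standard facts on theta
functions (see \cite[chapter II]{M} and \cite[chapters I, VI and appendix
B]{ACGH}). Write $JC=H^0(K_C)^*/\Lambda$, with coordinates in which
$\Lambda=\BZ^4+\tau\BZ^4$. For $\lambda=m+\tau n$ put
$e_\lambda(z)=\exp(-\pi i\,n^t\tau n-2\pi i\,n^tz)$. The $256$ theta functions
with half-integer characteristics can be indexed by the theta characteristics
$\gth$ of $C$, so that the following hold.
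\begin{itemize}
\item[(a)] The function $\vt_\gth$ has the parity of $\gth$, and
$\vt_\gth(z+\lambda)=\chi_\gth(\lambda)e_\lambda(z)\vt_\gth(z)$. The
characters $\chi_\gth:\Lambda\to\{\pm1\}$ are distinct, and
$\chi=\chi_\gth\chi_{\gth+\ga}$ does not depend on $\gth$.
\item[(b)] The entire functions satisfying
$f(z+\lambda)=\chi(\lambda)e_\lambda(z)^2f(z)$ for all $\lambda\in\Lambda$
form a space $R$ of dimension $16$.
\item[(c)] (Riemann.) If the class $\gth+u$ contains exactly one effective
divisor $A$, then $\vt_\gth(u)=0$, and $d\vt_\gth(u)\in H^0(K_C)$ is an
equation of the plane spanned by $A$. In particular we may take
$l_\gth=d\vt_\gth(0)$ for odd $\gth$.
\end{itemize}

\begin{lma}\label{lma:theta}
Let $A,B$ be effective divisors of degree $3$ with $A+B\in|K_C+\ga|$. Suppose
that they span planes, with equations $l_A,l_B$. Then $l_Al_B\in S_\ga$.
\end{lma}
\begin{proof}
Put
\[
 F_\gth(x,y)=\vt_\gth(x+y)\,\vt_{\gth+\ga}(x-y).
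\]
This function is symmetric in $x,y$ if $\gth+\ga$ is even, and skew if
$\gth+\ga$ is odd. Since $e_\lambda(x+y)e_\lambda(x-y)=e_\lambda(x)^2$, it
lies in $R$ as a function of $x$, hence also as a function of $y$. Thus
$F_\gth\in R\otimes R$. The $\vt_\gth$ are linearly independent, because their
characters are distinct. As $x+y$ and $x-y$ are independent variables, the
$256$ functions $F_\gth$ are independent too, so they form a basis of
$R\otimes R$. Hence the skew elements of $R\otimes R$ are spanned by the
$F_\gth$ with $\gth+\ga$ odd.

Fix any $\gth_0$, and choose $u$ with $\gth_0+u\sim A$. Then
$\gth_0+\ga-u\sim B$. Since $A$ and $B$ span planes, $h^0(A)=h^0(B)=1$ by
Riemann--Roch. So by (c) the Taylor series at $0$ of
$f=F_{\gth_0}(\,\cdot\,,u)\in R$ starts with a nonzero multiple of $l_Al_B$.
Choose $g\in R$ with $g(0)=1$, for instance a multiple of
$F_{\gth_0}(\,\cdot\,,y)$ for a general $y$. There are constants $c_\gth$ with
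\[
 f(x)g(y)-g(x)f(y)=\sum_{\gth+\ga\text{ odd}}c_\gth F_\gth(x,y).
\]
Setting $y=0$ gives
\[
 f(x)=\sum_{\gth+\ga\text{ odd}}c_\gth\,\vt_\gth(x)\,\vt_{\gth+\ga}(x).
\]
Now compare quadratic terms. A summand with $\gth$ even is an odd function,
and contributes nothing. A summand with $\gth$ odd contributes
$c_\gth l_\gth l_{\gth+\ga}$.
\end{proof}

\begin{lma}\label{lma:skew}
A general divisor of $|K_C+\ga|$ consists of six distinct points, which can be
numbered so that the lines $P_1P_2$, $P_3P_4$, $P_5P_6$ in $\BP^3$ are
pairwise skew.
\end{lma}
\begin{proof}
If $P$ were a base point of $|K_C+\ga|$, Riemann--Roch would give
$\ga\sim P'-P$ for some $P'\neq P$. Then $2P\sim2P'$, and $C$ would be
hyperelliptic. So $|K_C+\ga|$ defines a morphism $\phi:C\to\BP^2$. Its image
is not a line, so it has degree at most $3$ onto its image.

A general divisor therefore consists of six distinct points, with at most
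three in any fiber of $\phi$. List them fiber by fiber, and pair the $k$-th
with the $(k+3)$-rd. Call the pairs $\{P_1,P_2\}$, $\{P_3,P_4\}$,
$\{P_5,P_6\}$. Each pair is separated by $\phi$. Hence
\[
 h^0(P_1+P_2+P_3+P_4)=h^0(K_C+\ga-P_5-P_6)=1.
\]
By Riemann--Roch no plane contains $P_1,\dots,P_4$. The same argument applies
to any two of the pairs.
\end{proof}

\begin{proof}[Proof of part \ref{it:span} of Theorem \ref{thm:Q}]
The product $l_\gth l_{\gth+\ga}$ cuts out twice the divisor
$D_\gth+D_{\gth+\ga}\in|K_C+\ga|$. Hence $S_\ga\subset V_{C,\ga}$.

Conversely, let $s\in H^0(K_C+\ga)$ have divisor $P_1+\dots+P_6$ as in Lemma
\ref{lma:skew}. The quadratic forms vanishing at these six points form the
space
\[
 I_s=p^{-1}\big(s\cdot H^0(K_C+\ga)\big),
\]
which has dimension $4$. Write $[ijk]$ for an equation of the plane
$P_iP_jP_k$, and consider the following elements of $I_s$:
\[
 q_1=[123][456],\quad q_2=[124][356],\quad
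 q_3=[125][346],\quad q_4=[134][256].
\]
Each of the eight triples spans a plane, and this plane contains exactly one
of the three skew lines. So $q_1,q_2,q_3$ vanish on the line $P_1P_2$, while
$q_4$ does not. Likewise $q_1,q_2$ vanish on $P_5P_6$, while $q_3$ does not.
Finally $q_1$ and $q_2$ are not proportional, since their planes through
$P_1P_2$ differ. Thus the $q_j$ form a basis of $I_s$, and $I_s\subset S_\ga$
by Lemma \ref{lma:theta}. General sections $s$ span $H^0(K_C+\ga)$, so the
spaces $I_s$ span $V_{C,\ga}$.
\end{proof}

For part \ref{it:cap} we use Bring's curve
\[
 C_0:\quad\sum x_i=\sum x_i^2=\sum x_i^3=0\quad\text{in }\BP^4,
\]
on which $S_5$ acts by permuting the coordinates. At a singular point the
coordinates would take at most two values, and the first two equations would
then force them all to vanish. So $C_0$ is a smooth canonical curve of genus
$4$ in the hyperplane $\sum x_i=0$. Up to a character, which takes the values
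$\pm1$, the group $S_5$ acts on $H^0(K_{C_0})$ as it does on the linear forms
on this hyperplane.

\begin{lma}\label{lma:bring}
For each transposition $\sigma\in S_5$ there is a nonzero
$\ga_\sigma\in JC_0[2]$ such that $i_{\ga_\sigma}$ is injective, and its image
consists of $\sigma$-invariant quadratic differentials.
\end{lma}
\begin{proof}
Up to sign, $\sigma$ acts on $H^0(K_{C_0})$ as a reflection. So
$E=C_0/\sigma$ has genus $1$ or $3$, and Hurwitz's formula excludes $3$. Let
$\Delta$ be the branch divisor of $\pi:C_0\to E$. As for any double cover,
$\pi_*\cO_{C_0}=\cO_E\oplus\cO_E(-M)$ with $2M\sim\Delta$. Here $\deg M=3$ and
$K_{C_0}\sim\pi^*M$.

Choose a nonzero $\beta\in JE[2]$, and put $\ga_\sigma=\pi^*\beta$. Since
$h^0(\beta)=0$, the projection formula gives
\[
 H^0(K_{C_0}+\ga_\sigma)=\pi^*H^0(M+\beta).
\]
This space has dimension $3$, so $\ga_\sigma\neq0$. The system $|M+\beta|$
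embeds $E$ as a plane cubic, which lies on no conic, so $i_{\ga_\sigma}$ is
injective. If $s,t\in H^0(M+\beta)$ are nonzero, then
$\dv(st)=\Delta+\dv(f)$ for a rational function $f$ on $E$. Let $dz$ be a
nonzero holomorphic form on $E$. Then $\pi^*s\cdot\pi^*t$ has the same divisor
as the invariant differential $\pi^*(f\,dz^2)$, so it is a multiple of it.
\end{proof}

\begin{proof}[Proof of part \ref{it:cap} of Theorem \ref{thm:Q}]
Let $q\in\bigcap_\sigma V_{C_0,\ga_\sigma}$. By Lemma \ref{lma:bring}, $p(q)$
is invariant under $S_5$, so averaging $q$ over $S_5$ does not change $p(q)$.
But the only invariant quadratic forms on the hyperplane $\sum x_i=0$ are the
multiples of $\sum x_i^2=q_{C_0}$. Hence $p(q)=0$, and
$\bigcap_\sigma V_{C_0,\ga_\sigma}=\langle q_{C_0}\rangle$.

The smooth intersections of a quadric and a cubic in $\BP^3$ are parametrized
by a smooth irreducible variety. Pass to a connected finite \'etale cover of
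it on which the $2$-torsion points are labelled. The ten maps $i_{\ga_\sigma}$
are injective on a Zariski neighborhood of $C_0$. There the spaces
$V_{C,\ga_\sigma}$ form sub-bundles of $V_C$, so the dimension of their
intersection is upper semi-continuous. It equals $1$ at $C_0$, hence is at
most $1$ for generic $C$. As every $V_{C,\ga}$ contains $q_C$, we are done.
\end{proof}

\section{Proof of theorem \ref{thm:W}}

From now on $C$ is generic. We write $L_i$ also for an equation of the line
$L_i$, and $D_{ij}$ for the sum of the two points of $C$ lying over the node
$L_i\cap L_j$. The cubic $L_1L_2L_3L_4/L_i$ vanishes on three of the four
lines, so it corresponds to a face of $T_\ga$, which we take to be $h_i$.
These four cubics form a basis of the cubics through the six nodes, so the
$h_i$ form a basis of $H^0(K_C)$.

Each line passes through three nodes of the sextic, and by B\'ezout's theorem
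meets it nowhere else. The divisor of $h_i$ is that of the corresponding
cubic, less the sum of the six $D_{jk}$. Thus on $C$ we have
\begin{equation}\label{eq:div}
 \dv L_1=D_{12}+D_{13}+D_{14},\qquad \dv h_1=D_{23}+D_{24}+D_{34},
\end{equation}
and similarly for the other indices. The basis in the next lemma is the one
used in \cite{L1}.

\begin{lma}\label{lma:basis}
The form $q_C$ and the six products $h_ih_j$ with $i<j$ form a basis of
$V_{C,\ga}$. After rescaling the $h_i$, every $h_i^2$ has coefficient $1$ in
$q_C$.
\end{lma}
\begin{proof}
By \eqref{eq:div} we have $\dv(h_1h_2)=\dv(L_3L_4)$. So $h_1h_2\in V_{C,\ga}$,
and likewise for the other five products. Comparing degrees, $C$ is the
scheme-theoretic intersection $Q_C\cap W_{C,\ga}$. As $C$ is smooth, $Q_C$
passes through no node of $W_{C,\ga}$. This says that every $h_i^2$ has a
nonzero coefficient in $q_C$. In particular the seven forms are independent,
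while $\dim V_{C,\ga}\leq7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
By Lemma \ref{lma:basis}, $U$ consists of the functionals $v$ which kill the
$h_ih_j$ with $i<j$, and whose values $v_i=v(h_i^2)$ satisfy $\sum v_i=0$. So
$\dim U=3$, and any three of the $v_i$ can be prescribed. For $a=\sum b_ih_i$
we have $v\cdot a=\sum v_ib_ih_i^*$, where the $h_i^*$ form the dual basis.
With $\omega_{ij}=\omega(h_i^*,h_j^*)$ this gives
\begin{equation}\label{eq:net}
 \omega(v\cdot a,\,w\cdot a)=\sum_{i<j}\omega_{ij}(v_iw_j-v_jw_i)\,b_ib_j .
\end{equation}
The intersection in the theorem is the Veronese image of the subscheme
$X\subset|K_C|$ defined by these quadrics. A point $[a]$ lies on $X$ exactly
when the space $U\cdot a$ is isotropic for $\omega$.

Take $\omega$ nondegenerate, with $\omega_{ij}\neq0$ for all $i<j$. If at
least three coordinates of $a$ are nonzero, then $\dim U\cdot a=3$, which is
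too large for an isotropic subspace. If just $b_i$ and $b_j$ are nonzero, then
$U\cdot a=\langle h_i^*,h_j^*\rangle$, which is not isotropic. If just one
coordinate is nonzero, then $\dim U\cdot a=1$, and $U\cdot a$ is isotropic. So
$X$ is supported on the four points $[h_i]$.

Since $X$ is finite, at least three of the quadrics \eqref{eq:net} are
independent. Hence the surjection $\bigwedge^2U\to U\wedge_\omega U$ is an
isomorphism of $3$-dimensional spaces. The subspace in the theorem therefore
has dimension $9-3=6$, and $X$ has length $8$ by B\'ezout's theorem. Choose
independent $v,w\in U$ with $v_i=w_i=0$. The corresponding quadric is nonzero
and does not involve $b_i$, so it is singular at $[h_i]$. Thus each of the
four points has multiplicity at least $2$, hence exactly $2$.
\end{proof}

\begin{rmr}\label{rmr:all}
By \eqref{eq:net}, the sum of the spaces $U\wedge_\omega U$ over all $\omega$
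is spanned by the six monomials $b_ib_j$ with $i<j$. It cuts out the same four
points, now with multiplicity $1$. So the faces of $T_\ga$ can also be found
without choosing $\omega$.
\end{rmr}

\begin{proof}[Proof of Corollary \ref{cor:C}]
An edge of $T_\ga$ joins two nodes of $W_{C,\ga}$, so it lies on $W_{C,\ga}$.
Hence $Z\subset Q_C\cap W_{C,\ga}=C$, taking for each point the appropriate
$\ga$. By \eqref{eq:div} the edge $h_1=h_2=0$ contains the two points of
$D_{34}$. So all the divisors $D_{ij}$, for all $\ga$, are supported on $Z$.
Moreover
\[
 D_{34}-D_{12}=\dv h_1-\dv L_2\sim\ga,
\]
and similarly for the other indices.

Suppose that a given divisor $D$ occurs among the $D_{ij}$ for $\ga$. Then
there is an effective divisor $D'\sim D+\ga$ disjoint from $D$, and
$2D'\sim2D$. So $|2D|$ has no base points, and by Clifford's theorem it is a
pencil. The associated map of degree $4$ has total ramification $14$, so at
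most seven of its fibers are twice a divisor. One of these is $2D$, and
different $\ga$ give different fibers $2D'$. Hence $D$ occurs for at most six
values of $\ga$.

Each $\ga$ gives six divisors $D_{ij}$, so $Z$ contains at least $255$
distinct pairs of points. As $\binom{18}{2}<255$, it has more than $18$
points. By B\'ezout's theorem a cubic containing $Z$ contains $C$, and $C$ is
the intersection of the cubics containing it.
\end{proof}

\end{document}
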